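\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rot}{\mathsf{rot}}
\newcommand{\bwt}{\mathsf{BWT}}
\newcommand{\bbwt}{\mathsf{BBWT}}
\newcommand{\prev}{\mathsf{prev}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}

\title{Tight bounds on the compressiveness of the Burrows-Wheeler transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The numbers $r$ and $r_B$ of runs in the Burrows-Wheeler transform (BWT) and
in the bijective BWT (BBWT) of a string of length $n$ are known to be
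$O(z\log^2 n)$, where $z$ is the size of its LZ77 parsing. We prove that both
are $O(\gamma\log n)$, where $\gamma\le z$ is the size of a smallest string
attractor. Together with the trivial bound $n$, this is optimal over the whole
range of $\gamma$ and $n$. It follows that the worst-case ratio between $r$
and $r_B$ is $\Theta(\log n)$ in both directions, as is the sensitivity of
either to string reversal. We then determine how far the two transforms can
change the repetitiveness of a string. The largest factor of increase is
$\Theta(\log n)$ for string attractors, bidirectional macro schemes,
lex-parse, LZ77 and run-length grammars, and $\Theta(\log^2 n)$ for the
substring complexity. For all six measures, the largest factor of decrease is
$\Theta(n/\log n)$. Both extremes are attained by binary strings of every
sufficiently large length.
\end{abstract}

\section{Introduction}
The Burrows-Wheeler transform (BWT)~\cite{BW} permutes the symbols of a string
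according to the lexicographic order of their contexts. On repetitive inputs
the result tends to have few runs of equal symbols, and the number $r$ of runs
governs the size of many compressed indexes (see the survey~\cite{Nav}). The
bijective BWT (BBWT)~\cite{GS} is a variant based on the Lyndon factorization,
and its number of runs is denoted by $r_B$.

Most other measures of repetitiveness come from dictionary compression. They
include the sizes $b$ of a smallest bidirectional macro scheme, $z$ of the
LZ77 parsing, $v$ of the lex-parse, $g$ of a smallest grammar, and
$g_{\mathrm{rl}}$ of a smallest run-length grammar. Up to constant factors,
all of them are bounded from below by the size $\gamma$ of a smallest string
attractor~\cite{KP}, which is in turn at least the substring complexity
$\delta$~\cite{KNP}.

Kempa and Kociumaka~\cite{KK} proved $r=O(z\log^2 n)$ and
$r=O(\delta\log^2 n)$. They gave a matching lower bound in terms of $\delta$,
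but not in terms of $z$, for which de Bruijn sequences give only
$r=\Omega(z\log n)$. Badkobeh et al.~\cite{BBK} proved $r_B=O(z\log^2 n)$, and
found strings with $r_B=\Omega(r\log n)$. Bannai, I and Nakashima~\cite{BIN}
found strings with $r=\Omega(r_B\log n)$, and bounded both ratios by
$O(\log^4 n)$. Going through $\delta$, as Bannai et al.~\cite{Rev} do for
string reversal, gives the better bounds $r=O(r_B\log^2 n)$ and
$r_B=O(\delta\log^3 n)=O(r\log^3 n)$. For the factor by which reversal can
increase $r$ and $r_B$, the upper bounds listed in~\cite{Rev} are
$O(\log^2 n)$ and $O(\log^3 n)$, against lower bounds of
$\Omega(\log n)$~\cite{GILPST,BCLR}.

Bannai, I and Nakashima~\cite{BIN} also compared the repetitiveness of a
string with that of its transform, extending the study of the clustering
effect by Mantaci et al.~\cite{MRRSV}. They showed that BWT increases each of
$\delta,\gamma,b,v,z,g_{\mathrm{rl}}$ by a factor of $O(\log^2 n)$. For BBWT
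their factor is $O(\log^2 n)$ for $z,g_{\mathrm{rl}}$ and $O(\log^6 n)$ for
the rest, which the above bound on $r_B$ lowers to $O(\log^3 n)$. They asked
how many of the logarithms can be removed. In the other direction, they showed
that on the preimages of Fibonacci words, BBWT decreases $\delta,\gamma,b,v,r$
by a factor of $\Omega(n/\log n)$, and $z,g_{\mathrm{rl}},g$ by a factor of
$\Omega(n/\log^2 n)$.

In this paper we answer their question for all six measures and both
transforms. The main step is to improve the bound of Kempa and Kociumaka. Our
results are the following.
\begin{enumerate}
\item Every string satisfies $r,r_B=O(\gamma\log n)$, and hence
      $r,r_B=O(z\log n)$ (Theorem~\ref{thm:main}). The bound
      $O(\min\{n,\gamma\log n\})$ is optimal for all $\gamma$ and $n$
      (Theorem~\ref{thm:range}).
\item The worst-case values of $r/r_B$ and $r_B/r$ are $\Theta(\log n)$. So
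      are the multiplicative sensitivities of $r$ and $r_B$ to reversal, of
      $r_B$ to rotation, and of $r$ to a single edit
      (Corollary~\ref{cor:ratio}).
\item For both BWT and BBWT, the largest factor of increase is
      $\Theta(\log n)$ for $\gamma,b,v,z,g_{\mathrm{rl}}$, and
      $\Theta(\log^2 n)$ for $\delta$ (Theorem~\ref{thm:increase}).
\item For both BWT and BBWT, the largest factor of decrease is
      $\Theta(n/\log n)$ for $\delta,\gamma,b,v,z,g_{\mathrm{rl}}$, and
      $\Theta(n)$ for $r$ (Theorem~\ref{thm:decrease}). Compared
      with~\cite{BIN}, this covers the ordinary BWT and all lengths, and
      gains a factor of $\log n$ for $z$, $g_{\mathrm{rl}}$ and $r$.
\end{enumerate}

\section{Preliminaries}
Strings are over a finite ordered alphabet and are indexed from $0$. We write
$w[i..j)$ for $w[i]\cdots w[j-1]$, $\varepsilon$ for the empty string, and
$u^\infty$ for $uuu\cdots$. Prefixes and suffixes may be empty. Binary strings
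use the symbols $\ta<\tb$. Throughout, $n\ge2$ is the length of the string $w$
under consideration, $\sigma$ is its number of distinct symbols, and
logarithms are to base $2$. The number of maximal runs of equal symbols in $x$
is $\rho(x)$.

A \emph{rotation} of $w$ is a string $w[i..n)w[0..i)$ with $i\in[0,n)$, and
$\rot^*(w)$ is the lexicographically smallest one. A non-empty string is a
\emph{Lyndon word} if it is smaller than all its non-empty proper suffixes, or
equivalently, strictly smaller than its rotations with $i\ne0$. Every string
is, in exactly one way, a concatenation of a non-increasing sequence of Lyndon
words, its \emph{Lyndon factors}. Equal factors are counted separately. We use
two standard properties.

\begin{fact}[see~\cite{Duv,HR}]\label{fact:lyndon}
A Lyndon factor of $w$ starts at $s\in[0,n)$ if and only if $w[s..n)<w[i..n)$
for all $i<s$. If $w$ is a Lyndon word, its rotations are in the same order as
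the suffixes that start at the same positions.
\end{fact}

\subsection{Repetitiveness Measures}
To obtain $\bwt(w)$, sort the $n$ rotations of $w$ and list their last
symbols. To obtain $\bbwt(w)$, sort the $n$ rotations $u$ of the Lyndon
factors of $w$ according to $u^\infty$, and list their last symbols. If
$w=\rot^*(w)$, the two transforms coincide. We put $r(w)=\rho(\bwt(w))$ and
$r_B(w)=\rho(\bbwt(w))$.

A \emph{string attractor} of $w$ is a set $\Gamma\subseteq[0,n)$ such that
each non-empty substring has an occurrence $w[i..j)$ with
$[i,j)\cap\Gamma\neq\emptyset$. The minimum size of an attractor is
$\gamma(w)$. If $w$ has $d_k$ distinct substrings of length $k$, then
$\delta(w)=\max_{k\ge1} d_k/k$. For the definitions of
$b,v,z,g,g_{\mathrm{rl}}$ we refer to~\cite{Nav,NOP}. We need the following
relations.

\begin{fact}\label{fact:measures}
The following hold for all strings.
\begin{enumerate}[(a)]
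\item $\sigma\le\delta\le\gamma=O(b)$, $b\le\min\{v,z\}$,
      $\max\{v,z\}=O(g_{\mathrm{rl}})$, and
      $g_{\mathrm{rl}}\le g$~\cite{KP,KNP,NOP}.
\item $g_{\mathrm{rl}}=O(\delta\log n)$~\cite{KNP}, and
      $g=O(n/\log_\sigma n)$ if $\sigma\ge2$ (see~\cite{Nav}).
\item $b=O(r)$~\cite{NOP} and $b=O(r_B)$~\cite{BBK}.
\end{enumerate}
\end{fact}
Also $g_{\mathrm{rl}}(x)=O(\rho(x))$ for every $x$, since one run-length rule
generates a run.

\subsection{Cyclic Sets}
The following notion lets us treat both transforms at once. A \emph{cyclic
set} is a finite non-empty set $\X=\{X_0<\cdots<X_{N-1}\}$ of infinite strings
such that deleting the first symbol is a bijection from $\X$ to $\X$. For each
$X\in\X$ there is then a unique symbol $\prev(X)$ with $\prev(X)X\in\X$. Let
\[
  r(\X)=\rho\bigl(\prev(X_0)\cdots\prev(X_{N-1})\bigr).
\]

Let $\X(w)$ be the set of strings $u^\infty$ where $u$ is a rotation of $w$,
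and let $\X_B(w)$ be the set of those where $u$ is a rotation of a Lyndon
factor of $w$. Both are cyclic sets with $N\le n$, and $\prev(u^\infty)$ is
the last symbol of $u$. Rotations with the same infinite power are consecutive
in sorted order and have the same last symbol. Hence $r(\X(w))=r(w)$ and
$r(\X_B(w))=r_B(w)$.

We call $i\in[1,N)$ a \emph{gap}, and think of it as lying between $X_{i-1}$
and $X_i$. Its \emph{label} $\lambda_i$ is the longest common prefix of these
two strings. For a finite string $x$, let
\[
  G(x)=\{i\in[1,N)\mid x\text{ is a prefix of }\lambda_i\}.
\]
If $X_s,\dots,X_t$ are the elements of $\X$ that start with $x$, then
$G(x)=\{s+1,\dots,t\}$. We have $G(xy)\subseteq G(x)$, and
$G(x)\cap G(y)=\emptyset$ if neither of $x,y$ is a prefix of the other. Only
finitely many of the sets $G(x)$ are non-empty.

\section{Tight bounds for $r$ and $r_B$}
\subsection{An $O(\gamma\log n)$ upper bound}
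This subsection proves our main theorem.

\begin{theorem}\label{thm:main}
For every string $w$ of length $n$,
\[
  \max\{r(w),r_B(w)\}\le\sigma+12(\gamma(w)+1)(3\log n+1)=O(\gamma(w)\log n).
\]
\end{theorem}

The proof in~\cite{KK} groups the run boundaries into $\log n$ classes by the
lengths of their labels, and spends a logarithmic factor on each class. We
treat all lengths together. We give each gap a positive weight, and choose the
weights to maximize a potential function. Moving the weights along the LF
mapping $X\mapsto\prev(X)X$ gains one unit of potential for almost every run.
The loss is only $O(\gamma)$ times the logarithm of the total weight. At a
maximum the gain cannot exceed the loss, and we show that the total weight
there is polynomial in $n$.

One term of our potential, the sum of the logarithms of the gap weights, is
borrowed from the analysis of merging by Farach and Thorup~\cite{FT}. The
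bound on the total weight is a stopping-time argument of the kind used for
maximal functions, and was suggested by the work of Coifman and
Rochberg~\cite{CR}.

The attractor enters through a single counting condition. A set $U$ of finite
strings is \emph{prefix-closed} if it contains all prefixes of its elements.
For a multiset $A$ of strings, $|A|_U$ denotes the number of elements of $A$
that lie in $U$, counted with multiplicity.

\begin{definition}\label{def:cover}
Let $u_1,\dots,u_k$ be $k\ge1$ finite strings, not necessarily distinct. Let
$A$ be the multiset to which each $u_j$ contributes its $|u_j|+1$ suffixes. We
say that $u_1,\dots,u_k$ is a \emph{gap cover} of the cyclic set $\X$ if
\begin{equation}\label{eq:cover}
  |\{i\in[1,N)\mid\lambda_i\in U\}|\le|A|_U
\end{equation}
for every finite prefix-closed set $U$.
\end{definition}

For $p\in[0,n)$, let $Y_p$ be the infinite string obtained by reading
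cyclically from position $p$. For $\X(w)$ we read within $w$, and for
$\X_B(w)$ within the Lyndon factor that contains $p$. In either case the
cyclic set is $\{Y_p\mid p\in[0,n)\}$. The next lemma says that wrapping
around can destroy only the leftmost occurrence of a substring.

\begin{lemma}\label{lem:leftmost}
If $x$ occurs in $w$ at position $p$ and also at a position $p'<p$, then $x$
is a prefix of $Y_p$.
\end{lemma}
\begin{proof}
This is immediate for $\X(w)$. For $\X_B(w)$, let $L=w[s..t)$ be the Lyndon
factor containing $p$, so that $Y_p=w[p..t)L^\infty$. We may assume that
$x=w[p..t)y$ with $y\neq\varepsilon$. Then $y$ is a prefix of both $w[t..n)$
and $w[t'..n)$, where $t'=t-(p-p')<t$. By Fact~\ref{fact:lyndon}, $w[s..n)$ is
the smallest suffix that starts before $t$, and
\[
  w[t..n)<w[s..n)\le w[t'..n).
\]
Thus $y$ is also a prefix of $w[s..n)=Lw[t..n)$, and hence of $Ly$. By
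iteration, $y$ is a prefix of $L^\infty$.
\end{proof}

\begin{lemma}\label{lem:cover}
Both $\X(w)$ and $\X_B(w)$ have a gap cover of $2(\gamma(w)+1)$ strings.
\end{lemma}
\begin{proof}
Let $\X$ be either set, and let $\Gamma$ be a smallest attractor of $w$. We
take two copies of $w[0..e)$ for each $e\in\Gamma\cup\{n\}$. Let $U$ be finite
and prefix-closed. We may assume $U\ne\emptyset$, so $\varepsilon\in U$. Put
\[
  Q=\{p\in[0,n)\mid w[p..e)\in U\text{ for some }
      e\in\Gamma\cup\{n\}\text{ with }e\ge p\}.
\]
Then $|A|_U\ge2|Q|$.

Call a string \emph{minimal} if it is not in $U$ but all its proper prefixes
are. No minimal string is a prefix of another. Each $X\in\X$ has exactly one
minimal prefix $f(X)$, and the elements with the same value of $f$ are
consecutive. If $\lambda_i\in U$, then $f(X_{i-1})\ne f(X_i)$. The left side
of~\eqref{eq:cover} is therefore at most $|f(\X)|$, and it suffices to prove
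$|f(\X)|\le2|Q|$.

Let $H$ be the set of minimal strings that occur in $w$, and let
$E=\{p\in[0,n)\mid w[p..n)\in U\}$. Clearly $E\subseteq Q$. Each $x\in H$ has
an occurrence, say at $p$, that contains a position $e\in\Gamma$. Since
$w[p..e)$ is a proper prefix of $x$, and $x$ is a prefix of $w[p..n)$, we have
$p\in Q\setminus E$. Different elements of $H$ cannot occur at the same
position, so $|H|+|E|\le|Q|$.

At every position $p\notin E$ some $x\in H$ occurs. Unless this is the
leftmost occurrence of $x$, Lemma~\ref{lem:leftmost} gives $f(Y_p)=x$. Thus
$f(Y_p)\in H$ for all but at most $|E|+|H|$ positions $p$, and
$|f(\X)|\le2|H|+|E|\le2|Q|$.
\end{proof}

For the next two lemmas, fix a cyclic set $\X$ with $N\ge2$ in which $\sigma$
distinct symbols occur. Fix also a gap cover $u_1,\dots,u_k$ with its multiset
$A$. A \emph{weighting} is a vector $m=(m_1,\dots,m_{N-1})$ of positive reals.
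We write $m(S)=\sum_{i\in S}m_i$ for a set $S$ of gaps, and $m[x]=m(G(x))$ for
a string $x$. In particular, $m[\varepsilon]$ is the total weight. The
\emph{potential} of $m$ is
\[
  \Phi(m)=\sum_{i=1}^{N-1}\log m_i-6\sum_{x\in A}\log(1+m[x]).
\]

\begin{lemma}\label{lem:max}
The potential has a maximizer $m$, and $m[\varepsilon]<2N^2$.
\end{lemma}
\begin{proof}
We first show that a maximizer exists. For any weighting $m$ and any $t>0$,
the set $\{x\mid m[x]\ge t\}$ is finite and prefix-closed, and contains
$\lambda_i$ whenever $m_i\ge t$. By~\eqref{eq:cover}, there are at least as
many $x\in A$ with $m[x]\ge t$ as there are gaps $i$ with $m_i\ge t$. So the
$j$th largest of the values $m[x]$, $x\in A$, is at least the $j$th largest
weight, for every $j\in[1,N)$. Hence
\[
  \Phi(m)\le\sum_{i=1}^{N-1}\log\frac{m_i}{(1+m_i)^6}.
\]
Each summand is negative, and tends to $-\infty$ as $m_i\to0$ or
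$m_i\to\infty$. Since $\Phi$ is continuous, the set of weightings with
$\Phi(m)\ge\Phi(1,\dots,1)$ is compact, and the maximum is attained.

Let $m$ be a maximizer. Multiplying the equation
$\partial\Phi/\partial m_i=0$ by $m_i$ and summing over $i\in S$, we obtain
\begin{equation}\label{eq:stationary}
  |S|=6\sum_{x\in A}\frac{m(S\cap G(x))}{1+m[x]}
\end{equation}
for every set $S$ of gaps. For integers $j\ge0$, define
\begin{align*}
  U_j&=\{x\mid m[y]>2^j|G(y)|\text{ for every prefix $y$ of $x$}\},\\
  S_j&=\{i\in[1,N)\mid\lambda_i\in U_j\}.
\end{align*}
The strict inequality forces $G(x)\ne\emptyset$ for $x\in U_j$. Thus $U_j$ is
finite and prefix-closed. Also $U_{j+1}\subseteq U_j$.

Consider any $x\in U_{j+1}$. For $i\in G(x)\setminus S_j$, let $y_i$ be the
shortest prefix of $\lambda_i$ outside $U_j$. Then $m[y_i]\le2^j|G(y_i)|$.
Since $x\in U_j$, it is a prefix of $y_i$, and so $i\in G(y_i)\subseteq G(x)$.
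None of the strings $y_i$ is a proper prefix of another, so the sets $G(y_i)$
are pairwise equal or disjoint. Summing over the distinct ones gives
\[
  m(G(x)\setminus S_j)\le2^j|G(x)|<m[x]/2.
\]
As $m[x]>2^{j+1}|G(x)|\ge2$, it follows that
\[
  \frac{m(S_j\cap G(x))}{1+m[x]}>\frac{m[x]/2}{1+m[x]}>\frac13.
\]
Now~\eqref{eq:stationary} and~\eqref{eq:cover} yield
\[
  |S_j|\ge2|A|_{U_{j+1}}\ge2|S_{j+1}|\qquad\text{for all }j\ge0.
\]
For $J=\lceil\log N\rceil$ we get
$N>|S_0|\ge2^{J-1}|S_{J-1}|\ge2^J|A|_{U_J}$, and so $|A|_{U_J}=0$. Since
$\varepsilon\in A$, we conclude that $\varepsilon\notin U_J$, that is,
$m[\varepsilon]\le2^J(N-1)<2N^2$.
\end{proof}

\begin{lemma}\label{lem:lf}
For every weighting $m$ there is a weighting $m'$ such that
\[
  \Phi(m')\ge\Phi(m)+r(\X)-\sigma-6k\log\bigl(1+(N-1)m[\varepsilon]\bigr).
\]
\end{lemma}
\begin{proof}
Let $M=m[\varepsilon]$, and for convenience write $m_0=m_N=M$. For a gap $i$,
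write $X_{i-1}=cX_s$ and $X_i=dX_t$, where $c,d$ are symbols and $s=s(i)$,
$t=t(i)$. If $c=d$ then $s<t$. Define
\[
  m'_i=\begin{cases}
    m_{s+1}+\cdots+m_t&\text{if }c=d,\\
    M&\text{if }c\ne d.
  \end{cases}
\]
Thus $0<m'_i\le M$. We compare the two sums in $\Phi$ separately.

Call $i$ a \emph{jump} if $c=d$ and $t>s+1$. The pairs $(s,t)$ with $c=d$ are
exactly the pairs of successive occurrences of one symbol in
$\prev(X_0)\cdots\prev(X_{N-1})$. Hence there is one jump for each run that is
not the first run of its symbol, or $r(\X)-\sigma$ jumps in total. For every
gap $i$ we have $m'_i\ge\max\{m_{s+1},m_t\}\ge\sqrt{m_{s+1}m_t}$. For a jump
we have $m'_i\ge m_{s+1}+m_t\ge2\sqrt{m_{s+1}m_t}$. Therefore
\[
  \sum_{i=1}^{N-1}\log m'_i\ge r(\X)-\sigma
  +\frac12\sum_{i=1}^{N-1}\log m_{s(i)+1}
  +\frac12\sum_{i=1}^{N-1}\log m_{t(i)}.
\]
Since $\X$ is cyclic, the indices $s(i)+1$ are distinct and cover all but one
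element of $[1,N]$. Likewise the indices $t(i)$ cover all but one element of
$[0,N)$. The omitted weight is at most $M=m_N=m_0$. So each sum on the right
is at least $\sum_{i=1}^{N-1}\log m_i$, and
\begin{equation}\label{eq:gain}
  \sum_{i=1}^{N-1}\log m'_i\ge\sum_{i=1}^{N-1}\log m_i+r(\X)-\sigma.
\end{equation}

Next, we claim that $m'[cx]\le m[x]$ for every symbol $c$ and string $x$. This
is clear if $G(cx)=\emptyset$. Otherwise, let $cX_s$ and $cX_t$ be the first
and last elements of $\X$ that start with $cx$. By the definition of $m'$, we
have $m'[cx]=m_{s+1}+\cdots+m_t$. Both $X_s$ and $X_t$ start with $x$, so this
is at most $m[x]$.

Apply the claim to every non-empty suffix $cx$ of every $u_j$. The resulting
strings $x$ are the proper suffixes of $u_j$, each taken once. The $k$ copies
of $\varepsilon$ in $A$ remain, so
\begin{equation}\label{eq:loss}
  \sum_{x\in A}\log(1+m'[x])
  \le\sum_{x\in A}\log(1+m[x])+k\log(1+m'[\varepsilon]).
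\end{equation}
The lemma follows from~\eqref{eq:gain}, \eqref{eq:loss} and
$m'[\varepsilon]\le(N-1)M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\X$ be $\X(w)$ or $\X_B(w)$. If $N=1$ then $r(\X)=1$. Otherwise, take the
gap cover of Lemma~\ref{lem:cover}, with $k=2(\gamma(w)+1)$, and apply
Lemma~\ref{lem:lf} to the maximizer $m$ of Lemma~\ref{lem:max}. Since
$\Phi(m')\le\Phi(m)$,
\[
  r(\X)\le\sigma+6k\log\bigl(1+2N^2(N-1)\bigr)\le\sigma+6k\log(2n^3).
\]
This is the stated bound. It is $O(\gamma(w)\log n)$ because
$\sigma\le\gamma(w)$.
\end{proof}

\subsection{Strings attaining the bound}
Thue-Morse words and de Bruijn sequences are well-known examples with
$r=\Omega(\gamma\log n)$, at the two ends of the range of $\gamma$. They
easily extend to the values in between.

\begin{theorem}\label{thm:range}
For all $n\ge2$ and $k\in[1,n]$, there is a string $w$ of length $n$ with
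$\gamma(w)=O(k)$ and $r(w)=r_B(w)=\Omega(\min\{n,k\log n\})$.
\end{theorem}
\begin{proof}
We may assume that $n$ is large. We choose a string $u$ with $0<|u|<n$ and put
$w=\#^{n-|u|}u$, where $\#$ is a new smallest symbol. Then
$\gamma(w)\le\gamma(u)+1$. Also $w$ is a Lyndon word, so $r(w)=r_B(w)$. Call
$x$ \emph{left-special} if $cx$ and $dx$ occur in $u$ for symbols $c\ne d$. If
there are $t$ left-special strings of which none is a prefix of another, then
$\bwt(w)$ has $t$ disjoint ranges that each contain two different symbols. In
that case $r(w)>t$.

Suppose $k\le\sqrt n$. Let $\tau$ be the morphism $\ta\mapsto\mathtt{ab}$,
$\tb\mapsto\mathtt{ba}$, and let $h=\Theta(\log n)$ be the largest integer
with $k2^h<n$. Let $u$ consist of $k$ copies of $\tau^h(\ta)$ over pairwise
disjoint alphabets. Since $\gamma(\tau^h(\ta))\le4$~\cite{Kut}, we have
$\gamma(u)\le5k$. Both $\mathtt{aaba}$ and $\mathtt{baba}$ occur in
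$\tau^4(\ta)$, and $\tau^j(\ta)$ and $\tau^j(\tb)$ end in different symbols.
So $\tau^j(\mathtt{aba})$ is left-special for all $j\in[0,h-4]$, in each of
the $k$ alphabets. It is not a prefix of $\tau^{j'}(\mathtt{aba})$ for $j'>j$,
which starts with $\tau^j(\mathtt{abb})$. Thus $r(w)>k(h-3)$.

Suppose $k>\sqrt n$. Let $h=\Theta(\log n)$ be the largest integer with
$2^{h+1}\le\min\{n,k\log n\}$. Let $u$ be a de Bruijn sequence of length
$2^h+h-1$, containing every binary string of length $h$. By
Fact~\ref{fact:measures}, $\gamma(u)=O(2^h/h)=O(k)$. All binary strings of
length $h-1$ are left-special, so $r(w)>2^{h-1}$.
\end{proof}

\subsection{Consequences for $r(w)/r_B(w)$ and sensitivity}
\begin{corollary}\label{cor:ratio}
Let $w'$ be $w$ itself, or be obtained from $w$ by a rotation, by reversal, by
permuting the alphabet, or by inserting, deleting or substituting one symbol.
Then
\[
  \max\{r(w'),r_B(w')\}=O\bigl(\min\{r(w),r_B(w)\}\log n\bigr).
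\]
In particular, $r(w)=O(r_B(w)\log n)$ and $r_B(w)=O(r(w)\log n)$.
\end{corollary}
\begin{proof}
The measure $b$ is invariant under reversal and under permutations of the
alphabet. It grows by at most a constant factor under a rotation~\cite{BIN} or
an edit~\cite{AFI}. By Fact~\ref{fact:measures},
$\gamma(w')=O(b(w))=O(\min\{r(w),r_B(w)\})$. Now apply Theorem~\ref{thm:main}
to $w'$.
\end{proof}

Matching $\Omega(\log n)$ lower bounds are known for $r/r_B$~\cite{BIN}, for
$r_B/r$~\cite{BBK}, for $r$ and $r_B$ under reversal~\cite{GILPST,BCLR}, and
for $r$ under an edit~\cite{AFI,GILRSU}. Since $r(w)=r_B(\rot^*(w))$, the
family of~\cite{BBK} also gives one for $r_B$ under rotation.

\section{Extremal clustering effects of $\bwt$ and $\bbwt$}
In this section $\T$ stands for either $\bwt$ or $\bbwt$.

\subsection{The largest increase in repetitiveness}
\begin{theorem}\label{thm:increase}
We have
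\[
  \max_{|w|=n}\frac{\mu(\T(w))}{\mu(w)}=
  \begin{cases}
    \Theta(\log n)&\text{for }\mu\in\{\gamma,b,v,z,g_{\mathrm{rl}}\},\\
    \Theta(\log^2 n)&\text{for }\mu=\delta.
  \end{cases}
\]
For each sufficiently large $n$, one binary string attains all these lower
bounds.
\end{theorem}

For the lower bounds it is not enough that $\T(w)$ has many runs, because it
could still be periodic. To obtain many runs we follow an idea of Kempa and
Kociumaka~\cite{KK}, and list all binary numbers of a given length at each of
$\Theta(\log n)$ scales. We then repeat these lists unevenly, so that two
consecutive run lengths identify their place in the transform.

Let $K$ be a large integer and $q=2^K$. The \emph{code} of $i\in[0,q)$ is
\[
  C_i=\tb\,c_{K-1}\,\tb\,c_{K-2}\,\tb\cdots\tb\,c_0\,\tb,
\]
where $c_j=\ta$ if $\lfloor i/2^j\rfloor$ is even, and $c_j=\tb$ otherwise. We
have $C_0<\cdots<C_{q-1}$, and no code contains $\mathtt{aa}$. For
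$h\in[0,K)$, let $\ell_h=2^hK$, and let $\pi_h(i)=(2h+1)i\bmod q$, which is a
permutation of $[0,q)$. Define
\[
  D_{h,i}=\ta^{3\ell_h}C_i\,\ta^{2\ell_h}C_i,\qquad
  B_t=\prod_{h=0}^{K-1}D_{h,\pi_h^{-1}(t)},\qquad
  W=\Bigl(\prod_{t=0}^{q-1}B_t^{\,q+t}\Bigr)\tb^p.
\]
We call the runs $\ta^{3\ell_h}$ and $\ta^{2\ell_h}$ \emph{spacers}. The
string $W$ contains $q+\pi_h(i)$ copies of $D_{h,i}$, and its length is
$\Theta(Kq^3)+p$. Given $n$, we choose the largest $K$ for which some $p\ge0$
gives $|W|=n$. Then $K=\Theta(\log n)$.

\begin{lemma}\label{lem:small}
$\delta(\rot^*(W))=O(q)$.
\end{lemma}
\begin{proof}
Fix $k\in[1,n]$. We show that the cyclic windows of length $k$ in $W$ spell
$O(qk)$ distinct strings. At most $(q+1)k$ windows are not contained in one of
the pieces $B_t^{\,q+t}$ and $\tb^p$, and those in $\tb^p$ are all equal. The
windows inside a piece $B_t^{\,q+t}$ are of two kinds.
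\begin{enumerate}[(i)]
\item The window meets at most one code. If it meets none, it spells $\ta^k$.
      If it lies inside a code, then every other symbol is $\tb$ and at most
      $K$ symbols remain, which allows at most $2q$ strings. Otherwise it is a
      window of some $\ta^kC_i\ta^k$ that contains the first or the last
      position of $C_i$, which allows at most $2qk$ strings.
\item The window meets at least two codes. Then it contains a whole spacer of
      some $D_{h,i}$, so $\ell_h\le k$. We have
      $|D_{h',i'}|=5\ell_{h'}+4K+2\le11\ell_{h'}$ for all $h',i'$. So this
      spacer lies within the first $11(\ell_0+\cdots+\ell_h)<22k$ symbols of
      its copy of $B_t$. The window therefore starts at an offset in
      $(-k,22k)$ from the start of that copy. Its content is determined by $t$
      and the offset, which allows at most $23qk$ strings.\qedhere
\end{enumerate}
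\end{proof}

\begin{lemma}\label{lem:large}
$\delta(\bwt(W))\ge qK^2/40$ for all sufficiently large $K$.
\end{lemma}
\begin{proof}
Fix integers $h\in[0,K)$, $j\in[0,K/2]$ and $i\in[q/4,q/2)$. Let $y$ be the
suffix of $C_i$ of length $2j+1$. It is a suffix of $C_{i'}$ exactly when
$i'\equiv i\pmod{2^j}$. Consider the rotations of $W$ that start with
$y\,\ta^{2\ell_h}\tb$. The only maximal runs of $\ta$ of length $2\ell_h$ are
the second spacers of the strings $D_{h,i'}$. So there is one such rotation
for each copy of each $D_{h,i'}$ with $i'\equiv i\pmod{2^j}$, and there are no
others. This rotation starts with $y\,\ta^{2\ell_h}C_{i'}$, and its last
symbol is the symbol $c_j$ of $C_{i'}$.

The corresponding range of $\bwt(W)$ thus has one block of equal symbols for
each $i'\equiv i\pmod{2^j}$, in increasing order of $i'$. The block of $i'$
has length $q+\pi_h(i')\in[q,2q)$. Adjacent blocks have different symbols,
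because adding $2^j$ to $i'$ flips $c_j$.

For $d\in[1,q]$, take the window of length $5q$ that starts $d$ symbols before
the block of $i$. For large $K$ we have $2^j\le q/8$. So the blocks of
$i-2^j,i,\dots,i+4\cdot2^j$ all exist, and the window lies inside the range.
Its first three runs have lengths
\[
  d,\qquad q+\pi_h(i),\qquad q+\pi_h(i+2^j),
\]
as these add up to less than $5q$. The third length minus the second is
congruent to $(2h+1)2^j$ modulo $q$, and $(2h+1)2^j<2K2^{K/2}\le q$ for large
$K$. Hence the content of the window determines $(2h+1)2^j$, and with it $h$
and $j$. It then determines $i$ and $d$ as well.

There are at least $K\cdot(K/2)\cdot(q/4)\cdot q$ choices of $(h,j,i,d)$, and
they give distinct substrings of length $5q$. Dividing by $5q$ proves the
lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:increase}]
For each of the six measures, Fact~\ref{fact:measures} and
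Theorem~\ref{thm:main} give
\[
  \mu(\T(w))=O(g_{\mathrm{rl}}(\T(w)))=O(\rho(\T(w)))=O(\gamma(w)\log n).
\]
The upper bounds follow, since $\gamma=O(\mu)$ for $\mu\ne\delta$, and
$\gamma=O(\delta\log n)$.

For the lower bounds take $w=\rot^*(W)$, so that $\bbwt(w)=\bwt(w)=\bwt(W)$.
By Lemma~\ref{lem:large}, $\mu(\T(w))=\Omega(q\log^2 n)$ for all six measures.
By Lemma~\ref{lem:small}, $\delta(w)=O(q)$, and so $\mu(w)=O(q\log n)$ for the
other five.
\end{proof}

\subsection{A family of maximally clustered strings for both transforms}
\begin{theorem}\label{thm:decrease}
We have
\[
  \min_{|w|=n}\frac{\mu(\T(w))}{\mu(w)}=
  \begin{cases}
    \Theta\bigl(\frac{\log n}{n}\bigr)
      &\text{for }\mu\in\{\delta,\gamma,b,v,z,g_{\mathrm{rl}}\},\\[2pt]
    \Theta\bigl(\frac1n\bigr)&\text{for }\mu=r.
  \end{cases}
\]
For $\mu=g$, the minimum over binary strings is $\Theta(\frac{\log^2 n}{n})$.
For each $n$, one binary Lyndon word attains all these upper bounds.
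\end{theorem}

A natural candidate for the transformed string is $(\mathtt{ba})^s$. It is a
BWT image exactly when $2s+1$ is a prime with primitive root
$2$~\cite{MRRSV}, and its preimages are generalized de Bruijn
words~\cite{FG}. That there are infinitely many such primes is a case of
Artin's conjecture, a proof of which was recently announced~\cite{OAI}. We do
not need it, because the same arithmetic works with a power of $3$ in place of
the prime.

\begin{lemma}\label{lem:three}
For every $n\ge2$ there is a binary Lyndon word $w$ of length $n$ with
$\delta(w)=\Omega(n/\log n)$ and
\[
  \bwt(w)=\bbwt(w)=\tb\,\ta^p(\mathtt{aabb})^s\,\ta,
\]
for some integers $p,s\ge0$ with $4s+2>n/3$.
\end{lemma}
\begin{proof}
Let $q\ge3$ be the largest power of $3$ with $\ell=2q/3\le n$. Then
$\ell>n/3$, and $\ell=4s+2$ for an integer $s$. For each of the $\ell$
integers $i\in[1,q)$ not divisible by $3$, let $Z_i$ be the sequence of binary
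digits of $i/q$ after the point, with $\ta$ for $0$ and $\tb$ for $1$. We have
$Z_i<Z_j$ if and only if $i<j$. Deleting the first digit of $Z_i$ gives
$Z_{2i\bmod q}$. Since $2$ is a primitive root modulo every power of $3$, we
get $Z_1=u^\infty$ with $|u|=\ell$, and the $Z_i$ are exactly the infinite
powers of the rotations of $u$. They are distinct and $Z_1$ is the smallest,
so $u$ is a Lyndon word.

If $Z_j$ consists of a digit $d\in\{0,1\}$ followed by $Z_i$, then $i=2j-dq$,
and so $d\equiv i\pmod2$. The parities of $1,2,4,5,7,8,\dots$ repeat the
pattern $1,0,0,1$. Hence
\[
  \bwt(u)=(\mathtt{baab})^s\mathtt{ba}=\tb(\mathtt{aabb})^s\ta.
\]

Let $p=n-\ell$ and $w=\ta^pu$. Since $u$ contains $\tb$, we have
$\ta^pu<\cdots<\ta u<u$, and $u$ is smaller than its non-empty proper
suffixes. Thus $w$ is a Lyndon word, and by Fact~\ref{fact:lyndon} both
$\bwt(u)$ and $\bwt(w)$ can be read off from the order of the suffixes. The
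$p+1$ smallest non-empty suffixes of $w$ contribute $\tb\ta^p$. The others are
the non-empty proper suffixes of $u$, and contribute $(\mathtt{aabb})^s\ta$ as
before.

Finally, let $t=\lceil\log q\rceil$. Two of the numbers $i/q$ differ by at
least $1/q>2^{-t}$, so the $Z_i$ have distinct prefixes of length $t$. Thus
the $\ell-t+1$ substrings of $u$ of length $t$ are distinct, and
$\delta(w)\ge(\ell-t+1)/t=\Omega(n/\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decrease}]
Let $w$ be as in Lemma~\ref{lem:three}, and let $x=\T(w)$. Clearly
$g_{\mathrm{rl}}(x)=O(1)$ and $g(x)=O(\log n)$. Together with
$\delta(w)=\Omega(n/\log n)$ and Fact~\ref{fact:measures}, this gives the
upper bounds for $\mu\ne r$.

For $\mu=r$, we have $r(w)=\rho(x)=2s+2=\Omega(n)$. All but $O(1)$ cyclic
windows of length $4$ in $x$ spell one of $\mathtt{aaaa}$, $\mathtt{aabb}$,
$\mathtt{abba}$, $\mathtt{bbaa}$, $\mathtt{baab}$. Among these five strings,
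the last three symbols determine the first. So deleting $O(1)$ symbols from
$\bwt(x)$ leaves at most five runs, and $r(x)=O(1)$.

For the lower bounds, let $w$ be any string of length $n$. If $\sigma=1$, the
ratio is $1$. Otherwise, for
$\mu\in\{\delta,\gamma,b,v,z,g_{\mathrm{rl}}\}$, Fact~\ref{fact:measures}
gives $\mu(\T(w))=\Omega(\sigma)$ and $\mu(w)=O(n\log\sigma/\log n)$, so the
ratio is $\Omega(\frac{\log n}{n})$. For $r$, use $1\le r\le n$. For $g$,
every string of length $n$ has $g=\Omega(\log n)$, and every binary one has
$g=O(n/\log n)$.
\end{proof}

For example, for $n=18$ the construction takes the period of $1/27$. This
gives $w=\mathtt{aaaabaababbbbabbab}$ and $\bwt(w)=\tb(\mathtt{aabb})^4\ta$.

\section{Discussion}
Theorem~\ref{thm:main} is optimal in terms of $\gamma$ and $n$. When $\delta$
is small, however, the refined bound
$r=O(\delta\log\delta\max\{1,\log\frac{n}{\delta\log\delta}\})$ of~\cite{KK}
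can be better. We do not know whether $r=O(\gamma\log\delta+\delta\log n)$
always holds. We have also not determined the largest factor by which the two
transforms can increase $g$. Since $g(x)=O(\rho(x)\log n)$ for every string
$x$ of length $n$, Theorem~\ref{thm:main} bounds this factor by $O(\log^2 n)$.

\end{document}
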